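# Creeping of subordinators through curves and surfaces without regularity assumptions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chaumont and Pellas computed the probability that a bivariate subordinator creeps through a non-increasing curve, assuming a continuous renewal density. We prove a formula valid for every subordinator, in every dimension, and for the boundary of any closed lower set. In it the drift is replaced by the vector of medians of the process. We deduce a multidimensional form of Kesten's theorem, and give explicit creeping criteria for bi-Lipschitz curves and for absolutely continuous renewal measures. We also show that a driftless subordinator can creep through a smooth, strictly decreasing curve, and we disprove a conjecture of Chaumont and Pellas on processes of unbounded variation.

## 1. Introduction

### 1.1 Previous results

Let $(Y,Z)$ be a possibly killed bivariate subordinator with drifts $d_Y,d_Z$ and renewal measure $U$. Let $f:(0,\infty)\to(0,\infty)$ be continuous and non-increasing, and let $S=\inf\{t:Z_t>f(Y_t)\}$. The process *creeps* if, with positive probability, $S$ precedes the killing time and $Z_S=f(Y_S)$.

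Chaumont and Pellas [CP, Theorem 2.1] proved that, **if $U$ has a continuous density $v$ on $(0,\infty)^2$**, then
$$
P(Z_S=f(Y_S),\,u_0<Y_S<u_1)=\int_{u_0}^{u_1}v(u,f(u))\,\big(d_Z\,du-d_Y\,df(u)\big).\tag{1}
$$
In dimension one, Neveu [N] and Kesten [K] had shown that a subordinator creeps over a level if and only if its drift is positive. Griffin and Maller [GM] found the law of the creeping time. Chi [C] treated the case $Y_t=t$ with differentiable $f$ and continuous transition densities.

To my knowledge, (1) is the strongest previous result on the bivariate problem. The authors of [CP] note that nothing is known when $U$ is not absolutely continuous, and they raise the following questions.

* **Q1.** Find necessary and sufficient conditions for $(Y,Z)$ to creep through a given $f$.
* **Q2.** Does it always creep when $d_Y,d_Z>0$? They expect so.
* **Q3.** Is creeping impossible when $d_Y=d_Z=0$? They expect so.
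* **Q4.** They conjecture that a real Lévy process of unbounded variation whose ladder height has zero drift never creeps through a continuous non-increasing function.

Theorem 1 gives a general criterion for Q1, and Theorems 2 and 3 give explicit ones in two broad cases. The answer to Q2 is yes. The answer to Q3 is no in general, but yes if $f$ is locally bi-Lipschitz or $U$ is absolutely continuous. The conjecture in Q4 is false.

### 1.2 Setting

On $\mathbb R^n$, the order and the parts $x^\pm$ are coordinatewise, and $|x|=\sum_i|x_i|$. Let
$$X_t=bt+\sum_{s\le t}\Delta X_s$$
be a subordinator in $\mathbb R^n_+=[0,\infty)^n$, not identically zero, with drift $b$ and Lévy measure $\Pi$. Write $P_x$ for the law of $x+X$, and $P=P_0$.

Killing at rate $\kappa\ge0$ is represented by the weight $e^{-\kappa t}$. Put
$$U^\lambda=\int_0^\infty e^{-\lambda t}P(X_t\in\cdot)\,dt,\qquad U=U^\kappa,\qquad \Sigma=\operatorname{supp}U .$$
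Separating large and small jumps shows that $\Sigma$ is the closure of
$$\{sb+z_1+\dots+z_k:\ s\ge0,\ k\ge0,\ z_i\in\operatorname{supp}\Pi\}.$$

Let $D\ne\mathbb R^n$ be a closed *lower set*: $x\in D$ and $x'\le x$ imply $x'\in D$. Assume that $0$ lies in the interior $D^\circ$. Define
$$S=\inf\{t\ge0:X_t\notin D\},\qquad \mathcal C=\{0<S<\infty,\ X_S\in D\},$$
$$\mu(dy)=E\big[e^{-\kappa S};\,\mathcal C,\ X_S\in dy\big].$$
The measure $\mu$ is carried by $\partial D$, and its mass is the creeping probability of the killed process. To obtain the joint law with $S$, apply the results below to $(t,X_t)$ and $\mathbb R\times D$.

The setting of [CP] is $X=(Y,Z)$ and $D=D_f=\{(y,z):z\le f(y^+)\}$, where $f(0)=f(0+)\le\infty$.

### 1.3 New results

Let $m(t)=(m_1(t),\dots,m_n(t))$, where $m_i(t)$ is any median of the $i$-th coordinate of $X_t$.

**Theorem 1 (general formula).** *For every $X$ and $D$ as above and every $\psi\in C_c(\mathbb R^n)$,*
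$$\int\psi\,d\mu=\lim_{t\downarrow0}\frac1t\int\psi(x)\,\mathbf 1\{x\in D,\ x+m(t)\notin D\}\,U(dx).$$
*If $U(D)<\infty$, this holds for all bounded continuous $\psi$.*

If neither $Y$ nor $Z$ vanishes identically, then $U(D_f)<\infty$, because $D_f\subset\{y\le1\}\cup\{z\le f(1)\}$. So, with no further hypothesis,
$$
P(Z_S=f(Y_S))=\lim_{t\downarrow0}\frac1t\,U\big\{(y,z):\ f(y+m_Y(t))-m_Z(t)<z\le f(y)\big\}.\tag{2}
$$
The limit always exists, and creeping occurs exactly when it is positive. Although $m(t)=tb+o(t)$, Theorem 4 shows that $m(t)$ cannot be replaced by $tb$.

We need two geometric notions for a point $y\in\partial D$.

* The point $y$ is *transversal* if, for some $M\ge1$, every $x\in\partial D$ with $|x-y|\le1/M$ satisfies
$$M^{-1}|(x-y)^+|\le|(x-y)^-|\le M|(x-y)^+|.$$
For $D_f$ and $y=(u,f(u))$, this means that the difference quotients of $f$ at $u$ stay away from $0$ and $-\infty$. It holds if $-\infty<f'(u)<0$.
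* The drift *points outward* at $y$ if $D$ agrees near $y$ with $\{\phi\le0\}$, for some non-decreasing Lipschitz $\phi:\mathbb R^n\to\mathbb R$ with $\phi(x+sb)\ge\phi(x)+s$ for all $x$ and $s\ge0$.

**Theorem 2 (role of the drift).**

(a) *If $b=0$, the set of transversal points is $\mu$-null.*

(b) *If the drift points outward at $y$, then $y\in\operatorname{supp}\mu$ if and only if $y\in\overline{\Sigma\cap D^\circ}$.*

(c) *If all coordinates of $b$ are positive, then $\mu\neq0$.*

(d) *In the setting of [CP], let $f$ be locally bi-Lipschitz on $(u_0,u_1)$. Then the left side of (1) is positive if and only if $d_Y+d_Z>0$ and the graph of $f$ over $(u_0,u_1)$ meets $\overline{\Sigma\cap D_f^\circ}$.*

For $n=1$, part (a) is Kesten's theorem, which our proof does not use.

Define the *flux measure* $\sigma$ by
$$\int\varphi\,d\sigma=\int_D b\cdot\nabla\varphi\,dx,\qquad\varphi\in C_c^\infty(\mathbb R^n).$$
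It is a positive Radon measure on $\partial D$, since $\mathbf 1_D$ is non-increasing in the direction $b$. For $D_f$, integration by parts gives $\sigma=d_Z\,du-d_Y\,df(u)$ on the graph of $f$.

**Theorem 3 (arbitrary densities).**

(a) *Suppose $U$ has a Borel density $v$ on an open set $O$. Then $\mu=v^*\sigma$ on $O$, where $v^*$ is determined as follows: for every $\chi\in C_c(O)$ with $0\le\chi\le1$,*
$$q\int(\chi v)(\cdot-z)\,U^{\kappa+q}(dz)\longrightarrow\chi v^*\quad\text{in }L^1(\sigma)\text{ as }q\to\infty.$$
*Moreover $v^*=v$ at $\sigma$-almost every continuity point of $v$.*

(b) *If $U$ is absolutely continuous on $\mathbb R^n$, then $\mu$ is equivalent to the restriction of $\sigma$ to $\Sigma^\circ$. In particular, creeping occurs if and only if $\sigma(\Sigma^\circ)>0$.*

Formula (1) is the case of (a) where $O=(0,\infty)^2$ and $v$ is continuous.

**Theorem 4 (creeping without drift).** *For every $\varepsilon>0$ there are independent, unkilled, driftless subordinators $Y,Z$ and a strictly decreasing $C^\infty$ function $f:[0,\infty)\to(0,\infty)$ such that $P(Z_S=f(Y_S))>1-\varepsilon$.*

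So a driftless subordinator can creep through a non-increasing $C^1$ graph only where $f'=0$, and this exception does occur.

The graph in Theorem 4 is semipolar but not polar. Sun [Su] recently showed, by Fourier methods, that driftless subordinators can have such sets. His subordinator and its products have densities, so by Theorem 3 they never creep.

For a real Lévy process $\xi$, put $\bar\xi_t=\sup_{s\le t}\xi_s$ and $T_f=\inf\{t>0:\xi_t>f(t)\}$.

**Theorem 5 (real Lévy processes).**

(a) *Suppose $0$ is regular for $(0,\infty)$, and let $f$ be as in §1.1. Let $\mu$ be the creeping measure of the ascending ladder process $(\tau,H)$ for $D_f$. Then, for Borel $A\subset(0,\infty)$,*
$$P(\xi_{T_f}=\bar\xi_{T_f}=f(T_f),\ T_f\in A)=\mu(A\times\mathbb R).$$

(b) *For every $\xi$ of unbounded variation there is a continuous non-increasing $f:[0,\infty)\to(0,\infty)$ with $P(T_f<\infty,\ \xi_{T_f}=f(T_f))>0$.*

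By (a), Theorems 1–3 apply to creeping at the supremum, without the density hypothesis of [CP, Theorem 2.2]. Part (b) disproves Q4. Its function $f$ is singular; we do not address Q4 for smooth $f$.

## 2. Preliminaries

Besides standard facts on Lévy processes [B, Sa], we use two results on the Poisson measure $\eta$ of jumps of $X$. Its intensity is $ds\,\Pi(dz)$, and $(\mathcal F_t)$ is its filtration.

**Clark–Ocone formula** [LP1, Theorem 3.1]. If $F=F(\eta)\in L^2$ and $\mathsf D_{s,z}F=F(\eta+\delta_{(s,z)})-F(\eta)$, then for each $t$, almost surely,
$$E[F\mid\mathcal F_t]=EF+\int_0^t\!\!\int E[\mathsf D_{s,z}F\mid\mathcal F_{s-}]\,\big(\eta(ds,dz)-ds\,\Pi(dz)\big).$$
If the integrand is in $L^1(P\otimes ds\otimes\Pi)$, the integral is the difference of the two pathwise integrals.

**Harris–FKG inequality** [LP2, Theorem 20.4]. Two events that are both increasing in $\eta$, or both decreasing, are non-negatively correlated.

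Since $D$ is a lower set, $S=\int_0^\infty\mathbf 1_D(X_t)\,dt$. Hence
$$g(x):=E_xS=U^0(D-x)$$
is a non-increasing Borel function. For $\delta\in(0,\infty]$ let
$$\mathcal E_\delta=\{0<S<\infty,\ X_S\notin D,\ |\Delta X_S|<\delta\}.$$
As $D$ is closed, this is the event that some jump of size less than $\delta$ goes from $D$ to $D^c$. There is at most one such jump. The compensation formula therefore gives, for any closed lower set and any $x$,
$$
j_\delta(x):=P_x(\mathcal E_\delta)=\int_{|z|<\delta}\Pi(dz)\,E_x\int_0^\infty\mathbf 1\{X_t\in D,\ X_t+z\notin D\}\,dt.\tag{3}
$$

**Lemma 6.** *Almost surely on $\mathcal C$, we have $\Delta X_S=0$.*

*Proof.* Let $R=\{x\in D:g(x)=0\}$. By the strong Markov property, $X_S\in R$ a.s. on $\mathcal C$.

For every $z$, the Markov property gives $P_z(X_t\in R)\le P_z(S=t)$, which vanishes for all but countably many $t$. So the expected number of jumps landing in $R$ is
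$$\int\Pi(dz)\int_0^\infty P_z(X_t\in R)\,dt=0.\qquad\square$$

## 3. Proof of Theorem 1

In Steps 1 and 2 assume $\kappa=0$ and $U(D)<\infty$. Put $h=P(\mathcal C)$ and, for $z\ge0$,
$$G(z)=g(0)-g(z)=U\{x\in D:x+z\notin D\}.$$
The function $G$ is non-decreasing. For $x\ge0$, (3) reads
$$j_\delta(x)=\int_{|z|<\delta}\big(g(x)-g(x+z)\big)\,\Pi(dz).\tag{4}$$
Since $0<S<\infty$ a.s., we get in particular
$$\int G\,d\Pi=j_\infty(0)=1-h.\tag{5}$$

**Step 1: $G(X_t)/t\to h$ in probability as $t\downarrow0$.**

The exit time is square integrable:
$$ES^2=2E\int_0^\infty\mathbf 1_D(X_s)g(X_s)\,ds\le2g(0)^2.$$
Adding a jump $z$ at time $s$ changes $S$ by $\int_s^\infty(\mathbf 1_D(X_r+z)-\mathbf 1_D(X_r))\,dr$. Thus
$$E[\mathsf D_{s,z}S\mid\mathcal F_{s-}]=g(X_{s-}+z)-g(X_{s-}).$$
By (4), the $L^1$ norm of this integrand over $[0,t]$ is at most $t$. Also $E[S\mid\mathcal F_t]=t\wedge S+g(X_t)$. The Clark–Ocone formula gives
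$$
G(X_t)=t\wedge S-\int_0^tj_\infty(X_s)\,ds+J_t,\qquad J_t=\sum_{s\le t}\big(g(X_{s-})-g(X_s)\big).\tag{6}
$$

We divide by $t$ and treat the three terms. Clearly $(t\wedge S)/t\to1$.

By the Markov property,
$$j_\delta(X_s)=P(\mathcal E_\delta\cap\{S>s\}\mid\mathcal F_s).\tag{7}$$
Backward martingale convergence and Blumenthal's zero–one law give $j_\infty(X_s)\to1-h$ in $L^1$ as $s\downarrow0$. Hence $t^{-1}\int_0^tj_\infty(X_s)\,ds\to1-h$ in $L^1$.

Let $J_t^\delta$ be the part of $J_t$ that comes from jumps of size less than $\delta$. By compensation, (4) and (7),
$$EJ_t^\delta=\int_0^tEj_\delta(X_s)\,ds\le t\,j_\delta(0).$$
So, for $\varepsilon>0$,
$$P(J_t>\varepsilon t)\le t\,\Pi(|z|\ge\delta)+j_\delta(0)/\varepsilon .$$
Let $t\downarrow0$ and then $\delta\downarrow0$. By (4) and (5), $j_\delta(0)\to0$, so $J_t/t\to0$ in probability. Step 1 now follows from (6).

**Step 2: replacing $X_t$ by its medians.**

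Each coordinate of $X_t$ is an increasing function of $\eta$. The Harris–FKG inequality gives
$$P(X_t\ge m(t))\ge2^{-n},\qquad P(X_t\le m(t))\ge2^{-n}.$$
Fix $\varepsilon>0$. By Step 1, for small $t$ both events meet $\{|G(X_t)/t-h|\le\varepsilon\}$. Since $G$ is monotone, $|G(m(t))/t-h|\le\varepsilon$. Therefore
$$\lim_{t\downarrow0}G(m(t))/t=P(\mathcal C).\tag{8}$$

**Step 3: killing and test functions.**

Now let $\kappa$ and $D$ be arbitrary. Take $\theta\in\mathbb R^n_+$ with $\int_De^{-\theta\cdot x}U(dx)<\infty$. Let $N$ be an independent unit-rate Poisson process, and put
$$K_t=N(\kappa t+\theta\cdot X_t),\qquad \tilde D=D\times(-\infty,\tfrac12].$$
Then $(X,K)$ is a subordinator in $\mathbb R^{n+1}_+$ with the following properties.

* Its unkilled renewal measure, restricted to $\mathbb R^n\times\{0\}$, is $e^{-\theta\cdot x}U(dx)$.
* Its creeping event for $\tilde D$ is $\mathcal C\cap\{K_S=0\}$, which has probability $\int e^{-\theta\cdot y}\mu(dy)$.
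* For small $t$, $(m(t),0)$ is a vector of medians of $(X_t,K_t)$.

Applying (8) to $(X,K)$ and $\tilde D$ proves the formula of Theorem 1 for $\psi(x)=e^{-\theta\cdot x}$.

Let $\mu_t$ be $t^{-1}U$ restricted to $\{x\in D:x+m(t)\notin D\}$. Since $X\not\equiv0$, every $\theta\ge(1,\dots,1)$ is admissible. By the continuity theorem for Laplace transforms, $e^{-|x|}\mu_t(dx)\to e^{-|x|}\mu(dx)$ weakly. This proves the first assertion.

If $U(D)<\infty$, every $\theta\ge0$ is admissible, so $\mu_t\to\mu$ weakly. $\square$

## 4. Proof of Theorem 2

### Part (a)

The null sets of $\mu$ do not depend on $\kappa$, so take $\kappa=0$.

**A uniform case.** Suppose first that $D=\{\phi\le0\}$, where $\phi$ is continuous, $\phi(0)<0$, and
$$|z|\le\phi(x+z)-\phi(x)\le M|z|\qquad(x\in\mathbb R^n,\ z\ge0).\tag{9}$$
We show that $h=P(\mathcal C)=0$. If $\Pi$ is finite, this is clear because $X$ is piecewise constant. So suppose that $\Pi$ is infinite and $h>0$.

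The set $D\cap\mathbb R_+^n$ is bounded, so $U(D)<\infty$ and (5) and (8) apply. By (9), for $z,w\ge0$,
$$|z|\ge M|w|\quad\Longrightarrow\quad G(z)\ge G(w).\tag{10}$$

Let $I(r)=\int(|z|\wedge r)\,\Pi(dz)$. Then $I$ is non-decreasing, $I(r)/r$ is non-increasing, and $I(r)/r\to\infty$ as $r\downarrow0$. Since $b=0$,
$$P(|X_t|\ge r)\le\frac1rE\sum_{s\le t}(|\Delta X_s|\wedge r)=\frac{tI(r)}r .$$
For $z\ge0$ with $z\ne0$, take
$$r=\frac{|z|}{nM},\qquad t=t(z)=\frac{|z|}{3nM\,I(|z|)}.$$
The bound is then at most $1/3$. So every $m_i(t(z))$ is less than $r$, and $M|m(t(z))|\le|z|$. Moreover $t(z)\to0$ as $z\to0$. By (10) and (8),
$$G(z)\ge G(m(t(z)))\ge\tfrac h2\,t(z)\qquad\text{for small }z.$$

By (5), the function $|z|/I(|z|)$ is therefore $\Pi$-integrable near $0$. (Integrals of this type go back to Erickson [E].) Choose $\delta>0$ with
$$\int_{|z|<\delta}\frac{|z|}{I(|z|)}\,\Pi(dz)\le\frac12 .$$
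The two monotonicity properties of $I$ give $|z|\wedge r\le I(r)\,|z|/I(|z|)$ for all $r>0$. Integrating,
$$I(r)\le\tfrac12I(r)+r\,\Pi(|z|\ge\delta).$$
So $I(r)/r$ is bounded, a contradiction. Hence $h=0$.

**The general case.** The transversal points in $\mathbb R^n_+$ are covered by countably many sets $A\subset\partial D\cap\mathbb R^n_+$, each having a constant $M\ge1$ such that
$$|(a-a')^-|\le M|(a-a')^+|\qquad(a,a'\in A).$$
To get them, fix an integer $M$ in the definition of transversality and cut the corresponding set into pieces of diameter at most $1/M$.

Fix a non-empty such $A$. Following McShane's extension method, set
$$\ell(w)=M|w^+|-|w^-|=\sum_i\max(w_i,Mw_i),\qquad\phi(x)=\inf_{a\in A}\ell(x-a).$$
The function $\ell$ is $M$-Lipschitz and satisfies (9), and $\ell(a-a')\ge0$ for $a,a'\in A$. Hence $\phi$ vanishes on $A$, is finite and Lipschitz, and satisfies (9). Also $\phi(0)\le-|a|<0$ for $a\in A$.

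On $\mathcal C\cap\{X_S\in A\}$ we have $\phi(X_S)=0$. For $t>S$ we have $X_t\neq X_S$, so $\phi(X_t)>0$. Thus $X$ creeps out of $\{\phi\le0\}$ on this event, which is null by the uniform case. $\square$

### Part (b)

Let $V$ be an arbitrarily small open ball around $y$ in which $D$ agrees with $D'=\{\phi\le0\}$. Let $L$ be a Lipschitz constant of $\phi$, and let $S'$ be the exit time of $D'$. Then $\phi(y)=0$ and $V\cap D^\circ=V\cap\{\phi<0\}$.

Since $X_{t+s}-X_t\ge sb$, the process $\phi(X_t)-t$ is non-decreasing. Start from $x\in V\cap D^\circ$. Then $0<S'\le|\phi(x)|$, and the time spent in $\{-L|z|<\phi\le0\}$ is at most $\min(L|z|,|\phi(x)|)$. By (3) for $D'$ and dominated convergence,
$$P_x(X_{S'}\notin D')\le\int\min(L|z|,|\phi(x)|)\,\Pi(dz)\longrightarrow0\qquad(x\to y).$$
With probability tending to $1$, the process also stays in $V$ until time $2|\phi(x)|$, and then $S=S'$. Hence $P_x(\mathcal C,\ X_S\in V)\to1$ as $x\to y$ within $D^\circ$.

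Suppose $y\in\overline{\Sigma\cap D^\circ}$. For each neighbourhood $W$ of $y$ there is a $t$ with $P(X_t\in W\cap D^\circ)>0$. The Markov property gives $\mu(V)>0$.

Conversely, on $\mathcal C\cap\{X_S\in V\}$, all $t<S$ close to $S$ satisfy $X_t\in V$ and $\phi(X_t)\le-(S-t)<0$. So $\mu(V)>0$ implies $U(V\cap D^\circ)>0$. $\square$

### Parts (c) and (d)

For (c), let $\phi(x)=\inf\{s\in\mathbb R:x-sb\in D\}$. This function is finite and non-decreasing, and $\phi(x+sb)=\phi(x)+s$. It is therefore Lipschitz with constant $1/\min_ib_i$. Also $D=\{\phi\le0\}$ and $\phi(0)<0$.

The point $y=|\phi(0)|\,b\in\partial D$ is a limit of points $sb\in\Sigma\cap D^\circ$. By (b), $y\in\operatorname{supp}\mu$.

For (d), every point of the arc is transversal, so the case $b=0$ follows from (a). Let $b\ne0$. Near a given $u\in(u_0,u_1)$, the function $f$ agrees with some $\tilde f:\mathbb R\to\mathbb R$ whose difference quotients lie in $[-M,-1/M]$. The function
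$$\phi(y,z)=\frac{z-\tilde f(y)}{d_Z+d_Y/M}$$
shows that the drift points outward at $(u,f(u))$. The arc is relatively open in $\partial D_f$, so it has positive $\mu$-measure exactly when it meets $\operatorname{supp}\mu$. Now apply (b). $\square$

## 5. Proof of Theorem 3

We first average over the starting point. The resulting identity, a Revuz-type formula, needs no assumption on $U$.

**Lemma 7.** *For $\lambda>0$ and Borel functions $\rho,\psi\ge0$,*
$$
\int\rho(x)\,E_x[e^{-\lambda S}\psi(X_S);\mathcal C]\,dx=\int\psi(y)\int\rho(y-z)\,U^\lambda(dz)\,\sigma(dy).\tag{11}
$$

*Proof.* Each side is the integral of $\rho\otimes\psi$ against a Radon measure on $\mathbb R^n\times\mathbb R^n$. So we may assume $\rho,\psi\in C_c^\infty$.

The function $w=\rho*U^\lambda$ is smooth, integrable, bounded and Lipschitz. The resolvent equation for $-X$ reads
$$\int\big(w(x-z)-w(x)\big)\,\Pi(dz)=\lambda w(x)+b\cdot\nabla w(x)-\rho(x).\tag{12}$$

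Let $\mathcal L\psi=b\cdot\nabla\psi+\int(\psi(\cdot+z)-\psi)\,\Pi(dz)$. For $x\in D$, Dynkin's formula and the compensation formula give
$$E_x[e^{-\lambda S}\psi(X_S)]=\psi(x)+E_x\int_0^\infty e^{-\lambda t}\mathbf 1_D(X_t)\,(\mathcal L-\lambda)\psi(X_t)\,dt,$$
$$E_x[e^{-\lambda S}\psi(X_S);X_S\notin D]=E_x\int_0^\infty e^{-\lambda t}\mathbf 1_D(X_t)\int(\psi\mathbf 1_{D^c})(X_t+z)\,\Pi(dz)\,dt .$$
Subtract the second identity from the first and integrate against $\rho(x)\,dx$ over $D$.

A process started outside $D$ never visits $D$, and $S>0$ from interior points. The boundary $\partial D$ is Lebesgue-null, because each line parallel to $(1,\dots,1)$ meets it at most once. So the left side of (11) equals
$$\int_D(\rho\psi+w\,b\cdot\nabla\psi-\lambda w\psi)\,dx+\int\Pi(dz)\int_Dw(x)\big[(\psi\mathbf 1_D)(x+z)-\psi(x)\big]\,dx .$$
The double integral converges absolutely, since $\psi$ is bounded and Lipschitz and the second expectation above is bounded.

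Because $x+z\in D$ implies $x\in D$, the inner integral equals $\int_D\psi(x)\,(w(x-z)-w(x))\,dx$. By Fubini's theorem and (12), the whole expression is
$$\int_Db\cdot\nabla(w\psi)\,dx=\int w\psi\,d\sigma.\qquad\square$$

**Proof of (a).** Put $v_q^\chi(y)=q\int(\chi v)(y-z)\,U^{\kappa+q}(dz)$. Apply (11) with $\lambda=\kappa+q$ and $\rho=q\chi v$, so that $\rho(x)\,dx=q\chi(x)\,U(dx)$. The Markov property turns the result into
$$
v_q^\chi(y)\,\sigma(dy)=E\big[e^{-\kappa S}W_q;\ \mathcal C,\ X_S\in dy\big],\qquad W_q=\int_0^Sqe^{-q(S-t)}\chi(X_t)\,dt.\tag{13}
$$
We have $0\le W_q\le1$. By Lemma 6, $W_q\to\chi(X_{S-})=\chi(X_S)$ a.s. on $\mathcal C$. Hence $v_q^\chi\sigma\to\chi\mu$ in total variation. This proves that $\mu\ll\sigma$ on $O$, and gives the stated convergence.

Let $y$ be a continuity point of $v$. From a fixed countable family of cut-off functions, choose $\chi$ with $\chi(y)=1$ and $\chi v$ bounded. Since $qU^{\kappa+q}\to\delta_0$ weakly, $v_q^\chi(y)\to v(y)$. So $v^*=v$ at $\sigma$-almost every such $y$. $\square$

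**Proof of (b).** Now (13) holds with $\chi\equiv1$, and then $W_q=1-e^{-qS}>0$. Since $U^{\kappa+q}$ is equivalent to $U$, the measure $\mu$ is equivalent to $\sigma$ restricted to
$$A=\{y:(v*v)(y)>0\}.$$
It remains to show that $A=\Sigma^\circ$; compare Sharpe [Sh] for arguments of this kind.

The function $v*v$ is an increasing limit of convolutions of $L^2$ functions. It is thus lower semicontinuous, and $A$ is open. It is also a density of
$$U*U=\int_0^\infty te^{-\kappa t}P(X_t\in\cdot)\,dt,$$
which is equivalent to $U$. Consequently $\Sigma=\bar A$, and $v>0$ a.e. on $A$. In particular $A\subset\Sigma^\circ$.

Let $y\in\Sigma^\circ$. Since $0\in\bar A$, the open set $(y-A)\cap\Sigma^\circ$ is non-empty, so it meets $A$. On the non-empty open set $A\cap(y-A)$ we have $v(x)v(y-x)>0$ a.e. Hence $y\in A$. $\square$

## 6. Proof of Theorem 4

The values of $Y$ and $Z$ will encode the odd and even terms of a sequence of Poisson counts. We choose a random time at which a larger $k$-th count forces a smaller $(k+1)$-th count. The possible positions at that time then lie on a decreasing curve.

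**The process.** Let $\lambda_{k+1}=\lambda_k^{16}$, where $\lambda_1\ge10$ is so large that
$$\sum_k\big(4\lambda_k^{-1}+2\lambda_k^{-1/2}\big)<\varepsilon.$$
Let $N_k$ be independent Poisson processes of rates $\lambda_k$, and set
$$Y_t=\sum_{k\text{ odd}}\lambda_k^{-2}N_k(t),\qquad Z_t=\sum_{k\text{ even}}e^{-\lambda_k}N_k(t).$$
These are independent, driftless, strictly increasing subordinators.

**A random time.** Put $T_0=1$ and, for $k\ge1$,
$$R_k=N_k(T_{k-1}),\qquad T_k=T_{k-1}+\lambda_k^{-3}(3\lambda_k-R_k)^+ .$$
The limit $T=\lim T_k$ satisfies $0\le T-T_{k-1}\le4\lambda_k^{-2}$ and $T\le2$.

Let $\Omega_0$ be the event that, for every $k$,
$$|R_k-\lambda_kT_{k-1}|\le\lambda_k^{3/4}\qquad\text{and}\qquad N_k(T_{k-1}+4\lambda_k^{-2})=R_k .$$
The time $T_{k-1}$ is independent of $N_k$. So the first condition fails with probability at most $2\lambda_k^{-1/2}$, by Chebyshev's inequality. The second fails with probability at most $4\lambda_k^{-1}$. Thus $P(\Omega_0)>1-\varepsilon$.

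**The possible positions.** Let $\mathcal R$ be the set of integer sequences $r=(r_k)$ such that, for all $k$,
$$1\le r_k\le3\lambda_k,\qquad|r_k-\lambda_kt_{k-1}(r)|\le\lambda_k^{3/4},$$
where $t_k(r)=1+\sum_{j\le k}\lambda_j^{-3}(3\lambda_j-r_j)$. This set is compact in the product topology. Define continuous functions on it by
$$y(r)=\sum_{k\text{ odd}}\lambda_k^{-2}r_k,\qquad z(r)=\sum_{k\text{ even}}e^{-\lambda_k}r_k.$$
On $\Omega_0$ we have $R=(R_k)\in\mathcal R$ and $N_k(T)=R_k$ for all $k$. Hence $(Y_T,Z_T)=(y(R),z(R))$.

Let $r,r'\in\mathcal R$ first differ at index $k$, say $r_k<r'_k$. Then $t_k(r)-t_k(r')\ge\lambda_k^{-3}$, and so
$$r_{k+1}-r'_{k+1}\ge\lambda_k^{13}-2\lambda_k^{12}>0.\tag{14}$$
Thus $k$ and $k+1$ are, in some order, the first odd and the first even index at which $r$ and $r'$ differ. For every $i$,
$$\sum_{j>i}3\lambda_j\cdot\lambda_j^{-2}\le\tfrac12\lambda_i^{-2},\qquad\sum_{j>i}3\lambda_je^{-\lambda_j}\le\tfrac12e^{-\lambda_i}.$$
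So these first differing terms determine the signs of $y(r)-y(r')$ and $z(r)-z(r')$. By (14), the two differences are non-zero and have opposite signs. Moreover,
$$|y(r)-y(r')|\ge\tfrac12\lambda_k^{-32},\qquad|z(r)-z(r')|\le4\lambda_ke^{-\lambda_k}.$$

Therefore $f_0(y(r))=z(r)$ defines a positive, strictly decreasing function on the compact set $F=y(\mathcal R)\subset(0,\infty)$. For every $p\ge1$ there is a constant $c_p$ with
$$|f_0(u)-f_0(u')|\le c_p|u-u'|^p\qquad(u,u'\in F).\tag{15}$$

**A smooth extension.** Let $\vartheta\in C^\infty(\mathbb R)$ equal $0$ on $(-\infty,0]$, equal $1$ on $[1,\infty)$, and be strictly increasing on $[0,1]$. Let $\omega(s)=e^{-1/s}$ for $s>0$, and $\omega(s)=0$ otherwise. With $u_-=\min F$ and $u_+=\max F$, define
$$f(u)=f_0(u_-)-\sum_{(\alpha,\beta)}\big(f_0(\alpha)-f_0(\beta)\big)\,\vartheta\Big(\frac{u-\alpha}{\beta-\alpha}\Big)+\omega(u_--u)-f_0(u_+)\,\omega(u-u_+).$$
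The sum runs over the bounded components $(\alpha,\beta)$ of $\mathbb R\setminus F$.

By (15) with $p=j+1$, the $j$-th derivative of each summand is $O(\beta-\alpha)$, uniformly. Hence $f\in C^\infty$.

By (15) with $p=2$, the compact set $f_0(F)$ is Lebesgue-null. Its bounded complementary intervals are the $(f_0(\beta),f_0(\alpha))$. Summing their lengths shows that $f=f_0$ on $F$.

The function $f$ is positive and non-increasing. It is strictly decreasing on $F$ and on each component of $\mathbb R\setminus F$, hence everywhere.

On $\Omega_0$ we have $Z_T=f(Y_T)$. Since $Y$ and $Z$ are strictly increasing, $S=T$ there. $\square$

## 7. Proof of Theorem 5

### Part (a)

Under the regularity assumption, the local time $L$ at the supremum is continuous, and $\tau$ and $H$ are strictly increasing up to their lifetime. Also $H_s=\xi_{\tau_s}=\bar\xi_{\tau_s}$; see [B, Chapters IV and VI]. Let $S$ be the exit time of $(\tau,H)$ from $D_f$.

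Suppose $S$ precedes the lifetime and $H_S=f(\tau_S)$. For $t\le\tau_S$ we have $\xi_t\le f(\tau_S)\le f(t)$. For $s$ slightly larger than $S$ we have $\xi_{\tau_s}>f(\tau_s)$, and $\tau_s\downarrow\tau_S$ as $s\downarrow S$. So $T_f=\tau_S$ and $\xi_{T_f}=\bar\xi_{T_f}=f(T_f)$.

Conversely, suppose $T_f<\infty$ and $\xi_{T_f}=\bar\xi_{T_f}=f(T_f)$. By the strong Markov property, $L$ a.s. increases immediately after $T_f$. So $s=L_{T_f}$ satisfies $\tau_s=T_f$ and $H_s=f(\tau_s)$. Since $H$ is strictly increasing, $s=S$. $\square$

### Part (b)

For $t>0$, the law of $\xi_t$ is atomless and has full support [Sa, Theorems 27.4 and 24.10]. Choose $0<A<B$ such that $\Omega_1=\{\xi_1>A,\ \bar\xi_1<B\}$ has probability $p>0$.

For binary words $w$ define closed intervals $I_w$ as follows. Let $I_\emptyset=[A,B]$, and let $I_{w0}$ and $I_{w1}$ be the upper and lower halves of $I_w$. Let $Q_k$ be the finite set of endpoints of the $I_w$ with $|w|=k$.

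We define time intervals $J_w=[t_w,t_w+\ell_{|w|}]$ recursively, starting from $t_\emptyset=1$. Given the $t_w$ with $|w|=k$, choose $\ell_k>0$, with $\ell_k\le\ell_{k-1}/4$ if $k\ge1$, so small that the event
$$\Gamma_k=\{\text{for each }|w|=k,\ \xi\text{ stays in one component of }\mathbb R\setminus Q_{k+1}\text{ during }J_w\}$$
has probability at least $1-p2^{-k-2}$. This is possible because $\xi_{t_w}\notin Q_{k+1}$ a.s. and $\xi$ is right-continuous. Then put $t_{w0}=t_w$ and $t_{w1}=t_w+\ell_k/2$.

The intervals $J_{w0}$ and $J_{w1}$ are disjoint and lie in $J_w$. Let $\gamma$ be the atomless probability measure with $\gamma(J_w)=2^{-|w|}$, and set
$$f(t)=B-(B-A)\,\gamma([0,t]).$$
This function is continuous, positive and non-increasing. During $J_w$ it goes from $\max I_w$ to $\min I_w$.

Work on $\Omega_1\cap\bigcap_k\Gamma_k$, which has probability at least $p/2$. Call $w$ *good* if $\xi<f$ on $[0,t_w]$ and $\xi_{t_w}\in I_w^\circ$. The empty word is good.

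If $w$ is good, then during $J_w$ the process stays in $I_{w'}^\circ$ for one child $w'$ of $w$. This child is good. That is clear if $w'=w0$. If $w'=w1$, then on $[t_w,t_{w1}]$ we have $\xi<\max I_{w1}=f(t_{w1})\le f$.

So there are good words of every length. For a good $w$, we have $\xi>\min I_w=f$ at the right end of $J_w$, and hence $T_f\in J_w$. Both $\xi_{T_f}$ and $f(T_f)$ then lie in $I_w$. Letting $|w|\to\infty$ gives $\xi_{T_f}=f(T_f)$. $\square$
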